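\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On powers and multiples of convex-cyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every separable infinite dimensional Banach space, real or
complex, supports a convex-cyclic operator $S$ with
$\sigma_p(S^*)=\emptyset$ such that neither $S^2$ nor $-S$ is
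convex-cyclic. On $c_0$, $\ell^p$ and many other spaces we determine all
the possible sets $\{n: S^n \text{ is convex-cyclic}\}$: they are the
sets closed under taking divisors. We also prove that a somewhere dense
convex hull of an orbit of an operator $T$ is everywhere dense if and
only if $T^*$ has no eigenvalue in $\overline{\DD}\cup[1,\infty)$. These
results answer three questions from a paper of Berm\'udez, Bonilla and
Feldman, one of which goes back to Rezaei.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a Banach space $X$ over $\FF=\RR$ or
$\CC$, and write $\Orb(T,x)=\{T^nx:n\ge0\}$. The vector $x$, and with it
the operator $T$, is \emph{convex-cyclic} \cite{Rezaei} when the convex
hull $\co(\Orb(T,x))$ is dense in $X$. This hull consists of the vectors
$p(T)x$ where $p$ is a \emph{convex polynomial}, meaning that $p$ has
non-negative coefficients and $p(1)=1$. By the Hahn-Banach
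characterization \cite[Corollary 2.2]{BBF}, $x$ is convex-cyclic exactly
when no non-zero continuous real-linear functional is bounded above on
its orbit. We call $x$ \emph{$\RR$-cyclic} if the real span of its orbit
is dense, and \emph{1-weakly hypercyclic} if $f(\Orb(T,x))$ is dense in
$\FF$ for all non-zero $f\in X^*$. A vector with weakly dense orbit is
1-weakly hypercyclic. On a real space, $\sigma(T)$ and $\sigma_p(T^*)$
refer to the complexification. Throughout,
$$
\Delta:=\overline{\DD}\cup[1,\infty).
$$

Three basic theorems on hypercyclicity say that it passes to powers
(Ansari \cite{Ansari}), that it passes to unimodular multiples
(Le\'on-Saavedra and M\"uller \cite{LM}), and that a somewhere dense
orbit is dense (Bourdon and Feldman \cite{BF}). Le\'on-Saavedra and
Romero de la Rosa \cite{LR} used eigenvalues of the adjoint to show that
the first and the third have no unrestricted analogue for convex hulls.
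We decide what happens to all three when the adjoint has no eigenvalues.

Berm\'udez, Bonilla and Feldman \cite[Section 3]{BBF} found on
$c_0\oplus c_0$ and $\ell^p\oplus\ell^p$ a convex-cyclic operator $S$
with $\sigma_p(S^*)=\emptyset$ which is not weakly hypercyclic and whose
square is not cyclic. Their example is built from a hypercyclic operator
that is not weakly mixing \cite{RR,BM}, which ties it to the spaces where
such operators are available. They asked the following.

\begin{question}\label{Q1}\cite[Section 7, Question 6]{BBF}
Does each separable Banach space carry a convex-cyclic operator whose
square is not convex-cyclic?
\end{question}

\begin{question}\label{Q2}\cite[Section 7, Question 3]{BBF}
On a complex Hilbert space, does convex-cyclicity pass from $S$ to $-S$?
\end{question}

\begin{question}\label{Q3}\cite[Section 7, Question 5]{BBF}, \cite{Rezaei}
When $\sigma_p(T^*)=\emptyset$, must a somewhere dense convex hull of an
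orbit of $T$ be dense?
\end{question}

Feldman and McGuire later characterized the convex-cyclic matrices
\cite{FM1} and the convex-cyclic operators of multiplication by $x$ on
real $L^2(\mu)$ \cite{FM2}. The closest recent work we know of is by
Badea, Calderaro, Noor and Viana Reis \cite{BCNV}. Their Theorem A
implies that $\RR$-cyclic vectors are convex-cyclic whenever the spectrum
misses $\Delta$. They also obtain quasinilpotent operators $Q$ on complex
Hilbert space such that all non-zero vectors are convex-cyclic for
$\lambda(I+Q)$ precisely when $|\lambda|\ge1$ and $\lambda\notin\RR$. The
obstruction at real $\lambda$ there is an invariant real subspace, which
cannot distinguish an operator from its negative, and they note that
their methods do not cover positive scalars. Our main theorem rests on an
obstruction that is specific to positive scalars.

\begin{theorem}\label{A}
On every separable infinite dimensional Banach space over $\FF$ there is
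an operator $T$, with $T-I$ compact and quasinilpotent, such that for all
$n\ge1$ and all non-zero $\lambda\in\FF$:
\begin{enumerate}
\item $\lambda T^n$ is convex-cyclic if and only if $\lambda\notin\Delta$;
\item $\lambda T^n$ is not 1-weakly hypercyclic, and its adjoint has no
eigenvalues.
\end{enumerate}
\end{theorem}

The operator $S=-2T$ answers Question \ref{Q1} affirmatively for all
infinite dimensional spaces, and Question \ref{Q2} negatively. On a class
of spaces containing those of \cite{BBF} we can control all the powers at
once. If $S^n$ is convex-cyclic and $d$ divides $n$, then clearly $S^d$
is convex-cyclic. There is no other restriction.

\begin{theorem}\label{B}
Let $X$ be a separable complex Banach space with an unconditional
Schauder decomposition $X=\bigoplus_{j=1}^\infty X_j$ into infinite
dimensional subspaces. Let $\mathcal N$ be a non-empty set of positive
integers containing all the divisors of its elements. Then there is an
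operator $S$ on $X$, not 1-weakly hypercyclic and with
$\sigma_p(S^*)=\emptyset$, such that $S^n$ is convex-cyclic for
$n\in\mathcal N$ and is not even cyclic for $n\notin\mathcal N$.
\end{theorem}

In contrast, the Bourdon--Feldman theorem survives, so the answer to
Question \ref{Q3} is yes.

\begin{theorem}\label{C}
Let $T$ be a continuous linear operator on a real or complex locally
convex space $X$, and suppose that $\co(\Orb(T,x))$ is somewhere dense.
Then it is dense in $X$ if and only if
$\sigma_p(T^*)\cap\Delta=\emptyset$.
\end{theorem}

In Section 2 we study a fractional integration operator on a Hardy space,
and in Section 3 we move it to an arbitrary separable Banach space.
Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5. Section 6,
which is independent of the others, contains the proof of Theorem
\ref{C}. We close with some questions.

\section{A semigroup all of whose orbits lie in half-spaces}

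Let $G=\{t\in\CC:|t-i|<1\}$ and let $H=H^2(G)$ be the Hardy space, with
orthonormal basis $\{(t-i)^n\}_{n\ge0}$. Thus
\begin{equation}\label{eval}
|x(t)|\le \|x\|\,(1-|t-i|^2)^{-1/2}\qquad (x\in H,\ t\in G).
\end{equation}
Powers are principal powers, and integrals between two points are taken
along the segment joining them. For $\gamma>1/2$ consider the
Riemann--Liouville integral
$$
(V^\gamma x)(t)=\frac1{\Gamma(\gamma)}\int_0^t(t-u)^{\gamma-1}x(u)\,du
=\frac{t^\gamma}{\Gamma(\gamma)}\int_0^1(1-r)^{\gamma-1}x(rt)\,dr .
$$
We fix
$$
\beta:=2/3,\qquad W:=V^\beta .
$$
Placing $G$ on one side of the real axis will make $W$ $\RR$-cyclic. A
related phenomenon is known for direct sums of differently rotated
Riemann--Liouville operators, see \cite{DM}. Convex hulls of orbits of
the Volterra operator were considered in \cite{LP}.

\begin{lemma}\label{basic}
The operator $W$ is Hilbert--Schmidt and quasinilpotent on $H$, and the
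real span of $\{W^k1:k\ge1\}$ is dense in $H$.
\end{lemma}

\begin{proof}
For $t\in G$ we have $|t|^2<2\im t$, so
$1-|rt-i|^2\ge r(1-r)|t|^2$ for $0<r<1$. By \eqref{eval}, $V^\gamma x$ is
holomorphic on $G$ and
$$
|V^\gamma x(t)|\le c_\gamma|t|^{\gamma-1}\|x\|,\qquad
c_\gamma=\frac1{\Gamma(\gamma)}\int_0^1(1-r)^{\gamma-3/2}r^{-1/2}\,dr .
$$
Since $t^{\gamma-1}\in H$, the operator $V^\gamma$ is bounded on $H$. For
an orthonormal basis $(e_j)$ the same estimate gives
$\sum_j|V^\gamma e_j(t)|^2\le c_\gamma^2|t|^{2\gamma-2}$. Integrating
over the circles $|t-i|=r$ and letting $r\to1$ shows that $V^\gamma$ is
Hilbert--Schmidt. By Fubini's theorem
$V^\gamma V^\delta=V^{\gamma+\delta}$. Hence
$\|W^k\|\le\pi2^{\beta k-1}/\Gamma(\beta k)$ for $k\ge2$, and $W$ is
quasinilpotent.

Let $L=\{t^\beta:t\in\overline G\}$ and let $L'$ be its reflection in the
real axis. These compact sets meet only at $0$ and are star-shaped about
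$0$, so $L\cup L'$ has connected complement. Given a complex polynomial
$g$ with $g(0)=0$, put $h(\zeta)=g(\zeta^{1/\beta})$ on $L$ and
$h(\zeta)=\overline{h(\bar\zeta)}$ on $L'$. By Mergelyan's theorem, $h$
is a uniform limit on $L\cup L'$ of polynomials $p_j$. Replacing $p_j$ by
$\frac12(p_j(\zeta)+\overline{p_j(\bar\zeta)})$ and subtracting the
constant term, we may suppose that $p_j$ has real coefficients and
$p_j(0)=0$. Then $p_j(t^\beta)\to g$ in $H$. As
$W^k1=t^{\beta k}/\Gamma(\beta k+1)$, the closed real span in question
contains $g$. Such polynomials $g$ are dense in $H$, because evaluation
at the boundary point $0$ is unbounded.
\end{proof}

Put $t_0=\frac12e^{i\pi/6}$. Since $|t_0-i|=\sqrt3/2$, the closed disk of
radius $1/10$ about $t_0$ lies in $G$. By \eqref{eval},
\begin{equation}\label{ray}
|x(re^{i\pi/6})|\le (2/r)^{1/2}\|x\|\qquad(0<r\le1/2).
\end{equation}
So $\ell(x):=\int_0^{t_0}x(u)\,du$ is a non-zero bounded functional on
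$H$, and
\begin{equation}\label{moments}
\ell(W^kx)=(V^{\beta k+1}x)(t_0)
=\int_0^{t_0}\frac{(t_0-u)^{\beta k}}{\Gamma(\beta k+1)}\,x(u)\,du .
\end{equation}
We will twice use the inequality
\begin{equation}\label{elem}
\tau r^{-\beta}+r\ge\tau^{3/5}\qquad(\tau,r>0),
\end{equation}
which is seen by considering $r\ge\tau^{3/5}$ and $r\le\tau^{3/5}$
separately.

\begin{lemma}\label{decay}
There are $C,c>0$ such that
$|\ell(e^{-\tau W}x)|\le C\|x\|\exp(-c\tau^{3/5})$ for all $x\in H$ and
$\tau\ge0$.
\end{lemma}

\begin{proof}
We may assume $\tau\ge1$. By \eqref{moments},
$$
\ell(e^{-\tau W}x)=\int_0^{t_0}k_\tau(t_0-u)x(u)\,du,\qquad
k_\tau(v)=\sum_{j=0}^\infty
\frac{(-\tau)^jv^{\beta j}}{j!\,\Gamma(\beta j+1)} .
$$
For $w$ on the Riemann surface of the logarithm with $|\arg w|<5\pi/4$,
define
$$
\Psi_\tau(w)=\int_0^{\infty e^{i\psi}}
\exp(-\tau z^{-\beta}-zw)\,\frac{dz}z ,
$$
where $|\psi|<3\pi/4$ and $|\psi+\arg w|<\pi/2$. By Cauchy's theorem the
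choice of $\psi$ is immaterial, and $\Psi_\tau$ is holomorphic. Choosing
$\psi=-\frac35\arg w$ and writing $\kappa=\cos(7\pi/15)>0$, we get for
$|\arg w|\le7\pi/6$
$$
|\Psi_\tau(w)|\le\int_0^\infty
\exp\bigl(-\kappa(\tau r^{-\beta}+r|w|)\bigr)\frac{dr}r .
$$
This is $O(\log(1/|w|))$ as $w\to0$. If $|w|\ge1/10$, then \eqref{elem}
gives $\tau r^{-\beta}+r|w|\ge(\tau^{3/5}+r^{-\beta}+r)/20$. Therefore
\begin{equation}\label{Psi}
|\Psi_\tau(w)|\le C\exp(-\kappa\tau^{3/5}/20)
\qquad(|w|\ge1/10,\ |\arg w|\le7\pi/6).
\end{equation}

If $\arg v=\pi/6$, then
\begin{equation}\label{jump}
\Psi_\tau(ve^{-i\pi})-\Psi_\tau(ve^{i\pi})=2\pi i\,k_\tau(v).
\end{equation}
Indeed, the left side is the integral of $z^{-1}\exp(-\tau z^{-\beta}+zv)$
along the path from $\infty e^{-7\pi i/10}$ to $0$ to $\infty e^{i\pi/2}$.
Replace the part of this path in the unit disk by the arc of the unit
circle through $1$, expand $\exp(-\tau z^{-\beta})$, and use Hankel's
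formula $\int e^{zv}z^{-\beta j-1}dz=2\pi i\,v^{\beta j}/\Gamma(\beta j+1)$.

Let $t_1=\frac25e^{i\pi/6}$. Apply Cauchy's theorem to
$\Psi_\tau(u-t_0)x(u)$ on the disk $|u-t_0|<1/10$ slit along $[t_1,t_0]$,
where $-5\pi/6<\arg(u-t_0)<7\pi/6$. The logarithmic singularity at $t_0$
contributes nothing, and by \eqref{jump} the two edges of the slit
contribute $-2\pi i\int_{t_1}^{t_0}k_\tau(t_0-u)x(u)\,du$. Hence
$$
\ell(e^{-\tau W}x)=\int_0^{t_1}k_\tau(t_0-u)x(u)\,du
+\frac1{2\pi i}\int_{|u-t_0|=1/10}\Psi_\tau(u-t_0)x(u)\,du .
$$
In both integrals $|u-t_0|\ge1/10$. The lemma now follows from
\eqref{Psi} and \eqref{jump}, together with \eqref{eval} and \eqref{ray}.
\end{proof}

For $x\in H$ and $s>0$ put $\widehat x(s)=\int_0^{t_0}e^{-su}x(u)\,du$.
The following is a standard property of Laplace transforms.

\begin{lemma}\label{lower}
If $x\ne0$ and $\varepsilon>0$, then
$\max_{R\le s\le2R}|\widehat x(s)|\ge e^{-\varepsilon R}$ for all large
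$R$.
\end{lemma}

\begin{proof}
The entire function $F(z)=\int_0^{1/2}e^{-zr}x(re^{i\pi/6})\,dr$ is
bounded by some $M\ge1$ on $\Pi=\{\re z>0\}$, and
$|\widehat x(s)|=|F(se^{i\pi/6})|$. Let $\omega$ be the harmonic measure
of the segment $E=[e^{i\pi/6},2e^{i\pi/6}]$ in $\Pi\setminus E$. It is
positive and vanishes on the imaginary axis, so by reflection and Hopf's
lemma $\omega(z)=\delta\re z+O(|z|^2)$ near $0$, with $\delta>0$.

Suppose that the assertion fails for a sequence $R_j\to\infty$. For fixed
$z\in\Pi$ and large $j$, the two-constants theorem gives
$$
\log|F(z)|\le\log M-\varepsilon R_j\,\omega(z/R_j).
$$
In the limit, $|F(z)|\le Me^{-\varepsilon\delta\re z}$ on $\Pi$. By the
Paley--Wiener theorem, applied to $F(z)/(1+z)$, we have
$x(re^{i\pi/6})=0$ for small $r>0$. Since $x$ is holomorphic, $x=0$.
\end{proof}

We come to the key estimate. The functionals $x\mapsto\widehat x(s)$ are
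close to being eigenvectors of $W^*$ with the positive eigenvalues
$s^{-\beta}$. We add up a sequence of such functionals, with phases
adapted to the given vector.

\begin{theorem}\label{half}
For every non-zero $x\in H$ there is an $f\in H^*$ such that
$$
\re f(e^{-\tau W}x)\ge\exp(-\tau^{3/5})\quad\text{for all large }\tau .
$$
\end{theorem}

\begin{proof}
Let $a=\re t_0>0$, and for $s\ge1$ put
$$
f_s=\beta e^{-st_0}\,\ell\circ(I-s^\beta W)^{-1}\in H^* .
$$
By \eqref{moments},
$$
f_s(y)=\beta e^{-st_0}\int_0^{t_0}
E_\beta\bigl((s(t_0-u))^\beta\bigr)\,y(u)\,du ,
$$
where $E_\beta(z)=\sum_{k\ge0}z^k/\Gamma(\beta k+1)$ is the
Mittag-Leffler function. It is classical that
$\beta E_\beta(z)=\exp(z^{1/\beta})+O(1/|z|)$ as $z\to\infty$ in the
sector $|\arg z|\le\beta\pi/2$; see \cite[\S18.1]{Erdelyi}. In particular
$\beta E_\beta(\zeta^\beta)-e^\zeta$ is bounded on the ray
$\arg\zeta=\pi/6$, and so
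\begin{equation}\label{ML}
|f_s(y)-\widehat y(s)|\le Ce^{-as}\|y\|\qquad(y\in H,\ s\ge1).
\end{equation}
It follows that $\sup_{s\ge1}\|f_s\|<\infty$.

We have $f_s\circ W=s^{-\beta}(f_s-\beta e^{-st_0}\ell)$. This gives a
linear differential equation for $\tau\mapsto f_s(e^{-\tau W}x)$, whose
solution satisfies
$$
f_s(e^{-\tau W}x)-e^{-\tau s^{-\beta}}f_s(x)
=\beta e^{-st_0}\int_0^\tau s^{-\beta}e^{-(\tau-r)s^{-\beta}}
\ell(e^{-rW}x)\,dr .
$$
Split the integral at $\tau/2$. By Lemma \ref{decay} the right side is at
most a constant times
$e^{-as}\bigl(e^{-\tau s^{-\beta}/2}+e^{-c(\tau/2)^{3/5}}\bigr)$ in
modulus. By \eqref{elem} there are $C_1>0$ and $c_1\in(0,1)$, independent
of $s\ge1$ and $\tau>0$, such that
\begin{equation}\label{error}
\bigl|f_s(e^{-\tau W}x)-e^{-\tau s^{-\beta}}f_s(x)\bigr|
\le C_1\exp(-c_1\tau^{3/5}).
\end{equation}

For $k\ge1$ let $s_k$ be a point where $|\widehat x|$ attains its maximum
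on $[2^k,2^{k+1}]$. By Lemma \ref{lower} and \eqref{ML}, for each
$\varepsilon>0$,
\begin{equation}\label{big}
2^{-k}|f_{s_k}(x)|\ge\exp(-\varepsilon2^k)\quad\text{for all large }k .
\end{equation}
Choose unimodular $\eta_k$ with $\eta_kf_{s_k}(x)\ge0$, and set
$f=\sum_{k\ge1}2^{-k}\eta_kf_{s_k}$. When we apply \eqref{error} to each
summand, all the main terms are non-negative. Keeping just one of them, we
obtain for every $k$
$$
\re f(e^{-\tau W}x)\ge2^{-k}|f_{s_k}(x)|\exp(-\tau2^{-\beta k})
-C_1\exp(-c_1\tau^{3/5}).
$$
Fix $b>0$ with $b^{-\beta}\le c_1/4$ and let $\varepsilon=c_1/(8b)$. For
large $\tau$ choose $k$ with $b\tau^{3/5}\le2^k<2b\tau^{3/5}$. Then both
$\varepsilon2^k$ and $\tau2^{-\beta k}$ are at most $c_1\tau^{3/5}/4$, so
\eqref{big} yields
$$
\re f(e^{-\tau W}x)\ge\exp(-c_1\tau^{3/5}/2)-C_1\exp(-c_1\tau^{3/5}).
$$
For large $\tau$ this exceeds $\exp(-\tau^{3/5})$.
\end{proof}

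The last lemma of this section adapts the familiar proof that the direct
sum of two copies of the Volterra operator is not cyclic.

\begin{lemma}\label{double}
For $\mu\in\CC$ and $\tau>0$, the operator
$\mu(e^{-\tau W}\oplus e^{-\tau W})$ is not cyclic on $H\oplus H$.
\end{lemma}

\begin{proof}
The symmetric bilinear form $[x,y]=\int_0^{t_0}x(u)y(t_0-u)\,du$ is
bounded by \eqref{ray}. It is non-degenerate by the Weierstrass theorem
and the identity theorem. Since $W$ acts on $[0,t_0]$ as a convolution,
$[Wx,y]=[x,Wy]$. So if $(x_1,x_2)\ne0$, the non-zero functional
$(y_1,y_2)\mapsto[y_1,x_2]-[x_1,y_2]$ vanishes at $(g(W)x_1,g(W)x_2)$ for
every entire function $g$.
\end{proof}

\section{From the Hardy space to an arbitrary Banach space}

Every Hilbert--Schmidt operator factors through every infinite
dimensional Banach space \cite[Theorem 19.2]{DJT}. This is a consequence
of Dvoretzky's theorem, by which every infinite dimensional Banach space
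contains, for each $d$, a subspace $2$-isomorphic to $\ell^2_d$. We need
the first factor to have dense range, so we give the argument with this
addition.

\begin{lemma}\label{factor}
Let $W_0$ be a Hilbert--Schmidt operator of infinite rank on a Hilbert
space $H_0$ over $\FF$, and let $X$ be a separable infinite dimensional
Banach space over $\FF$. Then $W_0=BA$, where $A:H_0\to X$ is bounded with
dense range and $B:X\to H_0$ is compact.
\end{lemma}

\begin{proof}
Write $W_0=\sum_{m\ge1}s_m\langle\cdot,e_m\rangle h_m$, with $(e_m)$ and
$(h_m)$ orthonormal, $s_1\ge s_2\ge\dots>0$ and $\sum s_m^2<\infty$.
Partition the positive integers into consecutive finite intervals
$I_1,I_2,\dots$ with $\sum_k16^k\sum_{n\in I_k}s_n^2<\infty$. Setting
$w_n=2^k$ for $n\in I_k$, we have $w_n\to\infty$ and
$\sum s_n^2w_n^4<\infty$.

Start with $Z_1=X$. Given a closed subspace $Z_k$ of finite codimension,
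use Dvoretzky's theorem to choose $u_n\in Z_k$, $n\in I_k$, such that
$$
\|a\|_2\le\Bigl\|\sum_{n\in I_k}a_nu_n\Bigr\|\le2\|a\|_2
\qquad(a\in\FF^{I_k}).
$$
Take a finite set of norm one functionals $g$ such that
$\max_g|g(u)|\ge\|u\|/2$ on the span of all the vectors chosen so far,
and let $Z_{k+1}$ be the intersection of $Z_k$ with their kernels. For a
finite sum $u=\sum a_nu_n$, the partial sum over $I_1\cup\dots\cup I_k$
then has norm at most $2\|u\|$, and so $|a_n|\le4\|u\|$. Thus there are
$u_n^*\in X^*$ biorthogonal to $(u_n)$ with $\|u_n^*\|\le4$.

Let $Y$ be the closed span of the $u_n$. Like every separable Banach
space, $X/Y$ has a biorthogonal system whose vectors have dense span
\cite[Section 1.f]{LT}. Lifting it gives a biorthogonal system
$(z_j,z_j^*)$ in $X$, possibly finite or empty, such that $z_j^*|_Y=0$
and the $u_n$ and $z_j$ together have dense span. Choose
$N_1<N_2<\cdots$ so that $\sum_{i\le j}\|z_i\|\|z_i^*\|\le w_n$ whenever
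$n>N_j$, and put
$$
v_j=z_j-\sum_{n\le N_j}u_n^*(z_j)u_n,\qquad
\widetilde u_n^*=u_n^*-\sum_{j:\,N_j<n}u_n^*(z_j)z_j^* .
$$
Exactly one of $n\le N_j$ and $N_j<n$ holds, so $\widetilde u_n^*(v_j)=0$.
Hence the pairs $(u_n,\widetilde u_n^*)$ and $(v_j,z_j^*)$ form a single
biorthogonal system whose vectors have dense span. Moreover
$\|\widetilde u_n^*\|\le8w_n$.

Pick distinct even integers $m_j$ with
$s_{m_j}\|v_j\|\|z_j^*\|\le4^{-j}$, and list the remaining positive
integers as $l_1<l_2<\cdots$. Note that $s_{l_n}\le s_n$. Define
$$
x_{l_n}=\frac{u_n}{w_n},\quad x_{l_n}^*=w_n\widetilde u_n^*,\qquad
x_{m_j}=\frac{v_j}{2^j\|v_j\|},\quad x_{m_j}^*=2^j\|v_j\|z_j^* .
$$
Then $\|\sum a_mx_m\|\le3\|a\|_2$ and
$\sum s_m^2\|x_m^*\|^2\le64\sum s_n^2w_n^4+\sum4^{-j}<\infty$. The
operators
$$
Ay=\sum_m\langle y,e_m\rangle x_m,\qquad Bx=\sum_ms_mx_m^*(x)h_m
$$
have the required properties.
\end{proof}

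\begin{proposition}\label{K}
Let $X$ be a separable infinite dimensional Banach space over $\FF$.
There are a compact quasinilpotent $\RR$-cyclic operator $K$ on $X$ with
dense range, and a bounded $\FF$-linear map $B:X\to H$ with dense range,
such that $BK=WB$.
\end{proposition}

\begin{proof}
If $\FF=\RR$, regard $H$ as a real Hilbert space. By Lemma \ref{basic},
$W$ is Hilbert--Schmidt with dense range. Write $W=BA$ as in Lemma
\ref{factor}, so that $B$ has dense range too, and put $K=AB$. Then $K$
is compact, $BK=WB$ and $K^{k+1}=AW^kB$, so $K$ is quasinilpotent. The
vectors $K^kA1=AW^k1$, $k\ge1$, have dense real span in $X$. Hence $A1$
is $\RR$-cyclic and $K$ has dense range.
\end{proof}

\section{Operators whose squares and negatives are not convex-cyclic}

The next proposition is a special case of \cite[Theorem A]{BCNV}. We
include the short proof, which as in that paper uses Pringsheim's
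theorem.

\begin{proposition}\label{pring}
Let $S$ be an operator on a real Banach space whose spectrum is finite
and disjoint from $\Delta$. Then every cyclic vector $x$ for $S$ is
convex-cyclic.
\end{proposition}

\begin{proof}
Let $f$ be a functional with $f(S^nx)\le m$ for all $n$. After
complexifying, $F(z)=f((I-zS)^{-1}x)$ is holomorphic off a finite subset
of $\DD\setminus[0,1)$ and vanishes at infinity. Near $0$,
$$
\frac m{1-z}-F(z)=\sum_{n\ge0}\bigl(m-f(S^nx)\bigr)z^n .
$$
The coefficients are non-negative and the left side has no singularity on
$[0,1)$, so by Pringsheim's theorem the series converges on $\DD$. Thus
$F$ extends to an entire function, which must be $0$. So $f$ vanishes on
the orbit of $x$, and $f=0$.
\end{proof}

\begin{lemma}\label{sums}
Let $K_1,\dots,K_m$ be quasinilpotent $\RR$-cyclic operators with dense
range on Banach spaces over $\FF$. Let $\lambda_1,\dots,\lambda_m\in\FF$
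be non-zero and let $S=\bigoplus_j\lambda_je^{-K_j}$. Then
$\sigma_p(S^*)=\emptyset$. If no $\lambda_j$ lies in $\Delta$ and the
sets $\{\lambda_j,\overline{\lambda_j}\}$ are pairwise disjoint, then $S$
has a dense set of convex-cyclic vectors.
\end{lemma}

\begin{proof}
For $\mu\in\CC$, the operator $\lambda_je^{-K_j}-\mu I$ (complexified if
necessary) is either invertible or the product of $K_j$ and an invertible
operator. So it has dense range, which proves the first assertion.

Let $x_j$ be $\RR$-cyclic for $K_j$, let $x=(x_1,\dots,x_m)$, and let
$q_1,\dots,q_m$ be real polynomials. Take small disjoint closed disks of
equal radius about the distinct points among the $\lambda_j$ and
$\overline{\lambda_j}$. Define $h(z)=q_j(-\log(z/\lambda_j))$ near
$\lambda_j$, and extend $h$ by the rule $h(\bar z)=\overline{h(z)}$; this
is consistent when $\lambda_j$ is real. By Runge's theorem and
symmetrization, $h$ is a uniform limit on these disks of real polynomials
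$p_k$. Hence $p_k(S)x\to(q_j(K_j)x_j)_j$, and $x$ is $\RR$-cyclic for
$S$.

On the underlying real space, the spectrum of $S$ consists of the points
$\lambda_j$ and $\overline{\lambda_j}$. By Proposition \ref{pring}, $x$
is convex-cyclic. If $p$ is a non-zero real polynomial, then $p(S)$ has
dense range and commutes with $S$, so $p(S)x$ is convex-cyclic as well.
These vectors are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $K$ and $B$ from Proposition \ref{K} and put $T=e^{-K}$. Then $T-I$
is compact and quasinilpotent. Let $S=\lambda T^n$. Lemma \ref{sums},
applied to $nK$, shows that $\sigma_p(S^*)=\emptyset$ and that $S$ is
convex-cyclic if $\lambda\notin\Delta$.

For the other assertions let $x\in X$, and note that
$$
BS^kx=\lambda^ke^{-nkW}Bx\qquad(k\ge0).
$$
If $Bx=0$, or if $|\lambda|\le1$, then by Lemma \ref{decay} the non-zero
functional $\re(\ell\circ B)$ is bounded on the orbit of $x$. So $x$ is
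neither convex-cyclic nor 1-weakly hypercyclic.

If $Bx\ne0$ and $|\lambda|>1$, let $f$ be given by Theorem \ref{half} for
the vector $Bx$. Define $g\in X^*$ by $g=f\circ B$ if $\FF=\CC$, and by
$g=\re(f\circ B)$ if $\FF=\RR$. For large $k$,
$$
\re\bigl(\lambda^{-k}g(S^kx)\bigr)\ge\exp\bigl(-(nk)^{3/5}\bigr).
$$
Thus $|g(S^kx)|\to\infty$, and $x$ is not 1-weakly hypercyclic. If
$\lambda\in(1,\infty)$, then $-\re g$ is bounded above on the orbit, and
$x$ is not convex-cyclic.
\end{proof}

Taking $S=-2T$ and $S=2e^{2\pi i/q}T$ gives the following.

\begin{corollary}
Let $X$ be a separable infinite dimensional Banach space.
\begin{enumerate}
\item There is a convex-cyclic operator $S$ on $X$, not 1-weakly
hypercyclic and with $\sigma_p(S^*)=\emptyset$, such that neither $S^2$
nor $-S$ is convex-cyclic. In fact $-S$ is the only unimodular multiple
of $S$ that is not convex-cyclic.
\item If $X$ is complex and $q\ge2$, there is an operator $S$ on $X$ with
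$\sigma_p(S^*)=\emptyset$ such that $S^n$ is convex-cyclic if and only if
$q$ does not divide $n$.
\end{enumerate}
\end{corollary}

\section{Operators with prescribed convex-cyclic powers}

The passage from finite to infinite direct sums below follows
\cite[Proposition 6.3]{BBF}.

\begin{proof}[Proof of Theorem \ref{B}]
Let $P_j$ be the projection onto $X_j$, and let $K_j$ and $B_j$ be given
by Proposition \ref{K} for $X_j$. For $q\ge1$ put
$$
\lambda_{2q-1}=\Bigl(2+\frac1q\Bigr)e^{i},\qquad
\lambda_{2q}=\begin{cases}
e^{i}\lambda_{2q-1}&\text{if }q\in\mathcal N,\\
e^{2\pi i/q}\lambda_{2q-1}&\text{if }q\notin\mathcal N.
\end{cases}
$$
Choose $\varepsilon_j>0$ with $\varepsilon_{2q-1}=\varepsilon_{2q}$ and
$\varepsilon_j\|K_j\|\le2^{-j}$, and define
$$
Sx=\sum_{j\ge1}\lambda_je^{-\varepsilon_jK_j}P_jx .
$$
The operator $x\mapsto\sum\lambda_jP_jx$ is bounded by unconditionality,
and $S$ differs from it by a norm convergent series, so $S$ is bounded.
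By Lemma \ref{sums}, an eigenvector of $S^*$ would vanish on every $X_j$.
Thus $\sigma_p(S^*)=\emptyset$. The argument used for Theorem \ref{A},
with $B_1P_1$ in place of $B$, shows that $S$ is not 1-weakly
hypercyclic.

Let $n\in\mathcal N$. Since $\pi$ is irrational, no $\lambda_j^n$ is
real, and $\lambda_{2q}^n\ne\overline{\lambda_{2q-1}^n}$. Also
$\lambda_{2q}^n\ne\lambda_{2q-1}^n$, because $e^{in}\ne1$ and no
$q\notin\mathcal N$ divides $n$. Different values of $q$ give different
moduli. So by Lemma \ref{sums}, the restriction of $S^n$ to each
$X_1\oplus\dots\oplus X_m$ has a dense set of convex-cyclic vectors. Any
two non-empty open sets $U,U'\subset X$ both meet this subspace for large
$m$, so $p(S^n)U\cap U'\ne\emptyset$ for some convex polynomial $p$. In
other words, the open set $\bigcup_pp(S^n)^{-1}(U')$, where $p$ runs over
the convex polynomials, is dense. Letting $U'$ run through a countable
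base and applying Baire's theorem, we see that $S^n$ is convex-cyclic.

Let $n\notin\mathcal N$. Then $\lambda_{2n-1}^n=\lambda_{2n}^n=:\mu$. The
map
$$
x\mapsto(B_{2n-1}P_{2n-1}x,\ B_{2n}P_{2n}x)
$$
has dense range in $H\oplus H$ and intertwines $S^n$ with
$\mu(e^{-\tau W}\oplus e^{-\tau W})$, where $\tau=n\varepsilon_{2n}$. By
Lemma \ref{double}, $S^n$ is not cyclic.
\end{proof}

\begin{corollary}
The spaces $c_0$, $\ell^p$ and $L^p[0,1]$, $1\le p<\infty$, real or
complex, support a convex-cyclic operator $S$ with
$\sigma_p(S^*)=\emptyset$ such that no power $S^n$, $n\ge2$, is cyclic.
\end{corollary}

\begin{proof}
In the complex case take $\mathcal N=\{1\}$. Each of these complex
spaces, regarded as a real space, is isomorphic to its real counterpart,
and the stated properties are preserved when scalars are restricted to
$\RR$.
\end{proof}

In the same way, every set $\mathcal N$ in Theorem \ref{B} occurs as the
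set of convex-cyclic powers of an operator on each of these real spaces.

\section{Somewhere dense convex hulls are everywhere dense}

We first use an interior point of the closed convex hull to build a
Banach algebra. The order unit seminorm of Step 1, and the fact used in
Step 2 that the spectral radius of a positive element lies in its
spectrum, come from the classical theory of ordered vector spaces; see
\cite[Chapter V and Appendix]{Schaefer}. These ideas alone do not produce
an eigenvalue of $T^*$, because the algebra always has the character
$p\mapsto p(1)$, which carries no information about $T$. Steps 3 and 4
deal with the case where it has no other.

\begin{proof}[Proof of Theorem \ref{C}]
Note that $\mu$ or $\bar\mu$ belongs to $\sigma_p(T^*)$ if and only if
there is a non-zero continuous real-linear $\psi:X\to\CC$ with
$\psi\circ T=\mu\psi$. (If $X$ is complex, split $\psi$ into its linear
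and conjugate-linear parts.) Since $\Delta$ is symmetric about the real
axis, we may assume that $X$ is real. If such a $\psi$ exists with
$\mu\in\Delta$, then $\psi(\co(\Orb(T,x)))$ is bounded or lies in a ray.
It is then not dense in $\psi(X)$, so $x$ is not convex-cyclic.

Assume now that $\sigma_p(T^*)\cap\Delta=\emptyset$. Let $D$ be the
closure of $\co(\Orb(T,x))$, which has non-empty interior, and suppose
that $D\ne X$.

\smallskip
\emph{Step 1: a Banach algebra.} Let $Z=X\oplus\RR$ and define
$J:\RR[t]\to Z$ by $Ja=(a(T)x,a(1))$. Let $P$ be the closure of the set
of all $Jp$, where $p$ has non-negative coefficients. This is a convex
cone containing $(ry,r)$ for all $y\in D$ and $r>0$. Choose a convex
polynomial $q$ with $q(T)x$ in the interior of $D$. Then $Jq$ is an
interior point of $P$. Consequently $J$ has dense range, and
$$
N(z)=\inf\{r>0: rJq+z\in P\text{ and }rJq-z\in P\}
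$$
is a continuous seminorm on $Z$. Write $\|a\|=N(Ja)$ for $a\in\RR[t]$,
and let $Q=J^{-1}(P)$. Directly from the definition, $|a(1)|\le\|a\|$ and
\begin{equation}\label{mono}
b+a\in Q\text{ and }b-a\in Q\quad\Longrightarrow\quad\|a\|\le\|b\| .
\end{equation}

The cone $Q$ is closed under multiplication. To see this, put
$\widetilde T=T\oplus1$, which leaves $P$ invariant, and let $a\in Q$. If
$p$ has non-negative coefficients, then
$a(\widetilde T)Jp=p(\widetilde T)Ja\in P$. By continuity
$a(\widetilde T)P\subset P$, so $J(ab)=a(\widetilde T)Jb\in P$ for all
$b\in Q$.

For any $a,b\in\RR[t]$, $r>\|a\|$ and $s>\|b\|$, it follows that
$$
2(rsq^2\pm ab)=(rq+a)(sq\pm b)+(rq-a)(sq\mp b)\in Q .
$$
By \eqref{mono}, $\|ab\|\le\|q^2\|\|a\|\|b\|$. So the completion
$\mathcal A$ of $\RR[t]/\{a:\|a\|=0\}$ is, under an equivalent norm, a
commutative unital real Banach algebra generated by $t$. The map
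$a\mapsto a(1)$ extends to a character of $\mathcal A$. Its kernel
$\mathcal M$ is the closure of the polynomials vanishing at $1$. Since
$N$ is continuous, every continuous functional on $\mathcal A$ is given
on polynomials by $\Phi\circ J$ for some $\Phi\in Z^*$.

\smallskip
\emph{Step 2: the spectrum $\sigma$ of $t$ in the complexification
$\mathcal A_\CC$ is $\{1\}$.} We know that $1\in\sigma$. If
$\mu\in\sigma$, then $a\mapsto a(\mu)$ comes from a character, so
\begin{equation}\label{char}
|a(\mu)|\le C\|a\|\qquad(a\in\RR[t]).
\end{equation}
Hence there is a continuous real-linear $\psi:Z\to\CC$ with
$\psi(Ja)=a(\mu)$, and $\psi\circ\widetilde T=\mu\psi$ by density. If
$\mu\ne1$, then $\psi(0,1)=0$, so $\psi$ is non-zero on $X$. By our
assumption, $\sigma\cap\Delta=\{1\}$.

Let $R=\max\{|\mu|:\mu\in\sigma\}\ge1$ and pick
$\mu=Re^{i\theta}\in\sigma$. For $\lambda>R$ put
$$
b_m=\sum_{n\le m}\frac{t^n}{\lambda^{n+1}},\qquad
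a_m=\sum_{n\le m}\frac{\cos(n\theta)\,t^n}{\lambda^{n+1}},\qquad
a_m'=\sum_{n\le m}\frac{\sin(n\theta)\,t^n}{\lambda^{n+1}} .
$$
By \eqref{mono} and \eqref{char},
$b_m(R)=a_m(\mu)-ia_m'(\mu)\le2C\|b_m\|$. Letting $m\to\infty$ gives
$(\lambda-R)^{-1}\le2C\|(\lambda-t)^{-1}\|$. Thus the resolvent is
unbounded as $\lambda\downarrow R$, and $R\in\sigma$. This forces $R=1$,
so $\sigma\subset\overline\DD$, and hence $\sigma=\{1\}$.

It follows that $\mathcal A_\CC$ has only one character, so the elements
of $\mathcal M$ are quasinilpotent. Therefore $\exp$ is an isomorphism of
topological groups from $(\mathcal M,+)$ onto $(1+\mathcal M,\cdot)$,
with inverse $\log$.

\smallskip
\emph{Step 3: there is a non-zero $\varphi\in\mathcal M^*$ with
$\varphi(\log p)\ge0$ for every convex polynomial $p$.} Let
$\mathcal C\subset1+\mathcal M$ be the closure in $\mathcal A$ of the
convex polynomials. It is closed under multiplication. If $a$ is a
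polynomial with $a(1)=0$ and $\|a\|<1$, then $J(q+a)$ lies in $P$ and has
last coordinate $1$. It is therefore a limit of vectors $Jp$ with $p$
convex, and so $q+a\in\mathcal C$. Thus $\mathcal C$ has non-empty
interior in $1+\mathcal M$.

On the other hand, $\mathcal C\ne1+\mathcal M$. Indeed, as $D\ne X$, there
are a non-zero $f\in X^*$ and $m\in\RR$ with $f\le m$ on $D$. The
functional $\Phi_0(y,r)=mr-f(y)$ is non-negative on $P$, so
$|\Phi_0|\le\Phi_0(Jq)N$. Hence $\Phi_0\circ J$ extends continuously to
$\mathcal A$ and is non-negative on $\mathcal C$. If
$\mathcal C=1+\mathcal M$, it would vanish on $\mathcal M$, and in
particular at each $t^n-1$. Then $f$ would be constant on $D$, which is
impossible since $D$ has interior points.

So $\Sigma=\log\mathcal C$ is a proper additive subsemigroup of
$\mathcal M$ whose interior $U$ is non-empty, and $U+\Sigma\subset U$.
We have $0\notin U$, since a semigroup containing a neighborhood of $0$
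is the whole space. The set $\Omega=\bigcup_{n\ge1}n^{-1}U$ is open,
omits $0$, and is closed under sums and positive rational multiples.
Being open, it is closed under all positive multiples, so it is convex.
By the Hahn-Banach theorem there is a $\varphi\in\mathcal M^*$ with
$\varphi>0$ on $\Omega$. For $u\in U$ and $v\in\Sigma$ we get
$\varphi(u+nv)>0$ for all $n$, whence $\varphi(v)\ge0$.

\smallskip
\emph{Step 4: $\varphi(t^n)$ is a polynomial in $n$.} Extend $\varphi$ to
$\mathcal A_\CC$ complex-linearly, with $\varphi(1)=0$, and put
$$
h(z)=\varphi\bigl(\exp(z\log t)\bigr).
$$
As $\log t$ is quasinilpotent, $h$ is an entire function of exponential
type zero. Applying Step 3 to the convex polynomials $(1+yt^n)/(1+y)$
gives
$$
\varphi\bigl(\log(1+yt^n)\bigr)\ge0\qquad(y>0,\ n\ge1).
$$
For $0<\re\zeta<1$ we have the classical formula
$$
\int_0^\infty\log(1+yw)\,y^{-\zeta-1}\,dy
=\frac{\pi w^\zeta}{\zeta\sin\pi\zeta},
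$$
where the integral converges absolutely and uniformly for $|w-1|\le1/2$.
Since $t^n$ has spectrum $\{1\}$, the holomorphic functional calculus
allows us to substitute $w=t^n$. Applying $\varphi$, we obtain
$$
\int_0^\infty\varphi\bigl(\log(1+yt^n)\bigr)\,y^{-\zeta-1}\,dy
=\frac{\pi h(n\zeta)}{\zeta\sin\pi\zeta}.
$$
The left side is the Mellin transform of a non-negative function, so its
modulus at $\zeta$ is at most its value at $\re\zeta$. Taking $\zeta=z/n$
with $\re z=1$ and $n\ge2$, we get
$$
|h(z)|\le h(1)\,\frac{|z\sin(\pi z/n)|}{\sin(\pi/n)} .
$$
Letting $n\to\infty$ yields $|h(z)|\le h(1)|z|^2$ on the line $\re z=1$.
As $h(0)=0$, the function $(h(z)-h'(0)z)/z^2$ is entire, of exponential
type zero, and bounded on this line. By the Phragm\'en--Lindel\"of
principle and Liouville's theorem it is constant. So $h$ is a polynomial
of degree at most two.

\smallskip
We can now finish. The third differences of the sequence
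$h(n)=\varphi(t^n)$ vanish, so $\varphi((t-1)^3a)=0$ for all
$a\in\RR[t]$. Write $\varphi=\Phi\circ J$ on $\RR[t]$, with
$\Phi\in Z^*$. Then
$$
\Phi\bigl((T-I)^3a(T)x,\,0\bigr)=0\qquad(a\in\RR[t]).
$$
The vectors $a(T)x$ are dense in $X$, and $(T-I)^3$ has dense range
because $1\notin\sigma_p(T^*)$. Hence $\Phi$ vanishes on $X\oplus\{0\}$.
This means that $\varphi(a)=0$ whenever $a(1)=0$, so $\varphi=0$ on
$\mathcal M$, contrary to Step 3. Therefore $D=X$.
\end{proof}

A finite union of nowhere dense sets is nowhere dense, so we also have
the following.

\begin{corollary}
If $\sigma_p(T^*)\cap\Delta=\emptyset$ and
$\bigcup_{j=1}^m\co(\Orb(T,x_j))$ is somewhere dense, then some $x_j$ is
a convex-cyclic vector for $T$.
\end{corollary}

\section{Open Questions}

Theorem \ref{B} uses a decomposition of the space, while Theorem \ref{A}
does not.

\begin{question}
Does every separable infinite dimensional Banach space support a
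convex-cyclic operator $S$ with $\sigma_p(S^*)=\emptyset$ such that no
$S^n$, $n\ge2$, is convex-cyclic?
\end{question}

By Theorem \ref{A}, convex-cyclicity can fail for exactly one rotation of
an operator.

\begin{question}
Which subsets of the unit circle are of the form
$\{\lambda:|\lambda|=1,\ \lambda S\text{ is convex-cyclic}\}$ for an
operator $S$ on complex Hilbert space?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ansari} S. I. Ansari, \emph{Hypercyclic and cyclic vectors},
J. Funct. Anal. 128 (1995), 374--383.

\bibitem{BCNV} C. Badea, F. Calderaro, W. Noor and L. Viana Reis,
\emph{Invariant convex sets for operators without non-trivial invariant
subspaces}, arXiv:2612.15738.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Hypercyclic operators
failing the Hypercyclicity Criterion on classical Banach spaces},
J. Funct. Anal. 250 (2007), 426--441.

\bibitem{BBF} T. Berm\'udez, A. Bonilla and N. S. Feldman, \emph{On
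convex-cyclic operators}, arXiv:1410.4664.

\bibitem{BF} P. S. Bourdon and N. S. Feldman, \emph{Somewhere dense
orbits are everywhere dense}, Indiana Univ. Math. J. 52 (2003), 811--819.

\bibitem{RR} M. de la Rosa and C. Read, \emph{A hypercyclic operator
whose direct sum $T\oplus T$ is not hypercyclic}, J. Operator Theory 61
(2009), 369--380.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely
Summing Operators}, Cambridge University Press, 1995.

\bibitem{DM} I. Yu. Domanov and M. M. Malamud, \emph{On the spectral
analysis of direct sums of Riemann--Liouville operators in Sobolev spaces
of vector functions}, arXiv:0903.4069.

\bibitem{Erdelyi} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G.
Tricomi, \emph{Higher Transcendental Functions}, Vol. III, McGraw-Hill,
1955.

\bibitem{FM1} N. S. Feldman and P. McGuire, \emph{Convex-cyclic matrices,
convex-polynomial interpolation and invariant convex sets},
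arXiv:1507.08323.

\bibitem{FM2} N. S. Feldman and P. McGuire, \emph{A convex
Stone--Weierstrass theorem and applications}, arXiv:1510.08878.

\bibitem{LM} F. Le\'on-Saavedra and V. M\"uller, \emph{Rotations of
hypercyclic and supercyclic operators}, Integral Equations Operator
Theory 50 (2004), 385--391.

\bibitem{LP} F. Le\'on-Saavedra and A. Piqueras-Lerena, \emph{Super
convex-cyclicity and the Volterra operator}, Monatsh. Math. 177 (2015),
301--305.

\bibitem{LR} F. Le\'on-Saavedra and M. P. Romero de la Rosa, \emph{Powers
of convex-cyclic operators}, Abstr. Appl. Anal. 2014, Art. ID 631894.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach
Spaces I}, Springer, 1977.

\bibitem{Rezaei} H. Rezaei, \emph{On the convex hull generated by orbit
of operators}, Linear Algebra Appl. 438 (2013), 4190--4203.

\bibitem{Schaefer} H. H. Schaefer, \emph{Topological Vector Spaces},
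Springer, 1971.

\end{thebibliography}

\end{document}
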